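\documentclass[a4paper,11pt]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath,amsfonts,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\unr}{unr}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
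\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\nn}{\mathsf n}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\BK}{\mathrm{BK}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Lp}{\mathscr L_p}

\begin{document}

\title[Periods of weight one theta series]{A $p$-adic Stark formula for the periods of weight one theta series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darmon and Rotger attached a $p$-adic period to a $p$-stabilized weight one newform and conjectured that it is an algebraic multiple of the logarithm of a Stark unit. For certain theta series of quadratic fields in which $p$ is inert, Rivero showed that this conjecture is equivalent to the elliptic Stark conjecture. We prove the period conjecture for theta series of real and of imaginary quadratic fields, of any conductor, at every prime $p\ge5$ satisfying the usual regularity hypotheses. The result is an exact formula: up to a sign and an Euler factor, the period is the $p$-adic logarithm of the unit whose complex logarithm is the Petersson norm. The main tool is a reciprocity law, valid also for exotic forms, which comes from projecting diagonal classes to the Shimura covering of an auxiliary modular curve. We deduce an elliptic Stark formula at inert primes with no genus character hypothesis.
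\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $f$ be the newform of an elliptic curve $E/\Q$, and let $g,h$ be weight one newforms with inverse characters. The elliptic Stark conjecture of Darmon, Lauder and Rotger \cite{DLR} concerns the value $\Lp^{g_\alpha}$ at $(f,g_\alpha,h)$ of a triple product $p$-adic $L$-function. When the part of the Mordell--Weil group cut out by $V_{gh}=V_g\otimes V_h$ has a basis $\{P,Q\}$, it predicts that, up to a non-zero algebraic factor,
\begin{equation}\label{ES}
\Lp^{g_\alpha}=\frac{\Reg_{g_\alpha}(P,Q)}{\log_p(u_{g_\alpha})}.
\end{equation}
The numerator is a determinant of $p$-adic logarithms of points, and $u_{g_\alpha}$ is a Stark unit. The reciprocity laws for diagonal classes do not produce this unit. They produce a ratio $\cL_{g_\alpha}=\Omega_{g_\alpha}/\Xi_{g_\alpha}$ of two $p$-adic periods, and Darmon and Rotger conjectured in \cite[Conjecture 2.1]{DR2} that
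\begin{equation}\label{PC}
\cL_{g_\alpha}=\log_p(u_{g_\alpha})\pmod{L^\times},
\end{equation}
where $L$ is a field of coefficients.

Rivero \cite{Riv} compared the two conjectures when $E$ has split multiplicative reduction at $p$. His Theorem 1.4 asserts that they are equivalent when $g$ and $h$ are theta series of a real or imaginary quadratic field in which $p$ is inert, and one of the two constituents of $V_{gh}$ is induced from a genus character. Both statements are left open there. In this paper we prove \eqref{PC} for theta series and determine the implied constant up to sign. The case we have most in mind is that of a real quadratic field, where there is no family of theta series of higher weight through $g$.

\vskip 12pt

{\bf Setting and notations.}
Let $p\ge5$ be a prime, and fix embeddings of $\bar\Q$ into $\C$ and $\C_p$. They determine a complex conjugation $\sigma_\infty$ and an arithmetic Frobenius $\Fr_p$. Let $g\in S_1(N,\chi)$ be a newform with $p\nmid N$, and $g^*$ the newform with conjugate coefficients. Put
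\[ \|g\|^2=\int_{\Gamma_1(N)\backslash\mathcal H}|g(z)|^2\,\frac{dx\,dy}{y}. \]
Let $\varrho:\Gal(H/\Q)\to\GL(V_g)$ be the Artin representation of $g$, with $H$ unramified outside $N$. We take it over a number field $L$ containing $\mu_{4N}$ and the eigenvalues of the image of $\varrho$. The completion of $L$ at $p$ is $L_p$, with ring of integers $\cO$. Let $\alpha,\beta$ be the eigenvalues of $\varrho(\Fr_p)$, and $g_\alpha$ the stabilization with $U_p$-eigenvalue $\alpha$. We keep the hypotheses of \cite{Riv}:
\begin{enumerate}
\item[(H1)] $V_g$ is absolutely irreducible modulo $p$;
\item[(H2)] $\alpha$ and $\beta$ are distinct in the residue field of $\cO$;
\item[(H3)] $V_g$ is not induced from a real quadratic field in which $p$ splits.
\end{enumerate}

Choose eigenvectors $e_g^\alpha,e_g^\beta\in V_g$ for $\Fr_p$, and let $\nn\in\End(V_g)$ send $e_g^\alpha$ to $e_g^\beta$ and $e_g^\beta$ to $0$. By Dirichlet's theorem, the space $\Hom_{G_\Q}(\End(V_g),\cO_H^\times\otimes L)$ is a line. For a generator $u$, set
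\[ u_{g_\alpha}=u(\nn),\qquad u_\infty=u(\varrho(\sigma_\infty)). \]
All logarithms are extended $L$-linearly. Dirichlet's theorem also gives $\log|u_\infty|\ne0$, because $\varrho(\sigma_\infty)$ spans the $\sigma_\infty$-invariants of $\ad^0(V_g)$. Finally, write
\[ \nu=\beta/\alpha,\qquad \cE(g_\alpha)=(1-\nu)(1-\nu/p). \]
The period $\cL_{g_\alpha}$ is usually considered only modulo $L^\times$. In \eqref{def-period} we fix a representative, which depends linearly on $\nn$.

\vskip 6pt

{\bf (i) The period of a theta series.} Our main result is the following.

\begin{theorem}\label{main}
Let $g$ be a cuspidal theta series of a real or imaginary quadratic field, satisfying {\rm (H1)--(H3)}. Then
\[ \cL_{g_\alpha}=\pm\,\cE(g_\alpha)\cdot\frac{\|g\|^2}{\log|u_\infty|}\cdot\log_p(u_{g_\alpha}), \]
where $\|g\|^2/\log|u_\infty|\in L^\times$. In particular, the period conjecture \eqref{PC} holds for $g$.
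\end{theorem}

Suppose for instance that the field is real, with fundamental unit $\epsilon$, and that $p\nmid 6N$ is inert. Then (H1)--(H3) are automatic. With the basis of Section \ref{inert}, the formula reads
\[ \cL_{g_\alpha}=\pm\Big(1+\frac1p\Big)\cdot\frac{\|g\|^2}{\log\epsilon}\cdot\log_p\epsilon . \]

\vskip 6pt

{\bf (ii) A reciprocity law at two primes.} The first half of the proof applies to every $g$, dihedral or exotic. Call a prime $q\nmid N$ {\em $n$-admissible} if $q\equiv1\pmod{p^n}$ and some prime $\fq\mid q$ of $H$, which we fix, has Frobenius $\sigma_\infty$. Choose a surjection $\log_q:\F_q^\times\to\Z/p^n$. It extends uniquely to $\F_{q^2}^\times$, and we apply it to $\fq$-adic units of $H$ by reduction. Put $\Gamma=\Gamma_1(N)\cap\Gamma_0(q)$, and let $G_q\in S_2(\Gamma_0(q))$ be the trace of $g(qz)g^*(z)$ along $X(\Gamma)\to X_0(q)$. The Shimura covering of $X_0(q)$ defines a functional $\fS$ on weight two cusp forms, with values in $\cO/p^n$.

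\begin{theorem}\label{tame}
Let $g$ be any weight one newform satisfying {\rm (H1)--(H3)}. There is an integer $n_0$ such that, for every $n$ and every $n$-admissible prime $q$,
\[ \cE(g_\alpha)\cdot\log_p(u_{g_\alpha})\cdot\fS(G_q)\equiv\pm\,\cL_{g_\alpha}\cdot\log_q(u_\infty)\pmod{p^{n-n_0}}. \]
\end{theorem}

We prove this by applying global duality to $u$ and to a limit of diagonal classes. The contribution at $p$ is given by the $p$-adic Gross--Zagier formula of \cite{DR1}. The contribution at $q$ is computed by the method of Flach \cite{Fl}.

The invariant $\fS(G_q)$ is the subject of a conjecture of Harris and Venkatesh \cite{HV}, and Theorem \ref{tame} shows that their conjecture implies \eqref{PC}. For theta series with restricted ramification, their conjecture was proved by Darmon, Harris, Rotger and Venkatesh \cite{DHRV}, and further cases were obtained up to sign by Lecouturier \cite{Lec} by means of Ichino's formula. Zhang \cite{Zh1}, \cite{Zh2} settled the imaginary case and showed that the unit which appears is the one computing the Petersson norm. We need $\fS(G_q)$ only at admissible primes and up to sign, but for all conductors and with the exact constant. Section \ref{theta} obtains this by combining the ideas of those papers.

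\vskip 6pt

{\bf (iii) The special value $\Lp^{g_\alpha}$.} Let $g,h$ be theta series of a quadratic field $K$ in which $p$ is inert, so that $V_{gh}=V_{\psi_1}\oplus V_{\psi_2}$ for two ring class characters. Neither of them is assumed to be a genus character. Let $P_1,P_2$ be the corresponding Heegner points if $K$ is imaginary, and Stark--Heegner points if $K$ is real. Put $P_i^+=P_i+\Fr_pP_i$. Theorem \ref{main} and the results of \cite{BSV1}, \cite{BSV2} give the following (see Theorem \ref{ESthm}).

\begin{theorem}\label{ESintro}
Assume the hypotheses of Section \ref{inert}, and that $\log_E(P_1^+)\log_E(P_2^+)\neq0$. Then \eqref{ES} holds modulo $\bar\Q^\times$ with $P,Q$ replaced by two Selmer classes whose Frobenius-invariant components at $p$ have the logarithms of $P_1^+$ and $P_2^+$. If $K$ is imaginary, this is the elliptic Stark conjecture. If $K$ is real and the Selmer group has dimension two, the elliptic Stark conjecture follows from the conjectured rationality of $P_1$ and $P_2$.
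\end{theorem}

We do not prove the rationality of Stark--Heegner points. Nor do we determine the sign in Theorem \ref{main}, treat $p=3$, or prove \eqref{PC} for exotic forms.

\section{Preliminaries}

We write $\breve\Z_p$ and $\breve\Q_p$ for the completed maximal unramified extensions of $\Z_p$ and $\Q_p$. The unramified character sending $\Fr_p$ to $\theta$ is $\unr(\theta)$, and $t\in B_{\dR}$ is the period of $\Z_p(1)$. For an unramified module $M$ we put $\D(M)=(M\otimes\breve\Z_p)^{G_{\Q_p}}$. If $x$ and $y$ depend on a pair $(n,q)$ with $q$ an $n$-admissible prime, then $x\approx y$ means that $x\equiv y\pmod{p^{n-n_0}}$ for some $n_0$ independent of $n$ and $q$.

\subsection{The period as a limit}\label{sec-period}

By (H2), (H3) and \cite{BeDi}, the eigencurve is \'etale over weight space at $g_\alpha$. So the Hida family through $g_\alpha$ has a branch which maps isomorphically onto a closed disc around weight one. Put
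\[ j_m=(p-1)p^m,\qquad k_m=j_m+1. \]
For large $m$, the member of weight $k_m$ is the ordinary stabilization of a newform $g_m\in S_{k_m}(N,\chi)$, with unit root $\alpha_m\to\alpha$. The other root tends to $0$. Hence $g_m\to g_\alpha$ and $g_m^*\to g^*_{1/\beta}$, uniformly in the Fourier coefficients.

Let $Y=Y_1(N)$, and let $\cF_m=\Sym^{k_m-2}R^1\pi_*\cO$, where $\pi$ is the universal elliptic curve. Let $e_m$ be the Hecke idempotent of $g_m$, and consider the rank two lattice $M_m=e_mH^1(Y_{\bar\Q},\cF_m)$. We use two properties of it.

First, the idempotent which cuts out our branch over the disc has bounded denominators. Thus there is an integer $b$, independent of $m$, such that $p^be_m$ is an integral Hecke operator. By (H1), the groups $H^1_c$ and $H^1$ have the same torsion-free localization at the maximal ideal of $g_\alpha$. We obtain equivariant maps
\begin{equation}\label{ie}
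i_m:M_m\to H^1_c(Y_{\bar\Q},\cF_m),\qquad e_m:H^1(Y_{\bar\Q},\cF_m)\to M_m,\qquad e_m\circ i_m=p^b.
\end{equation}

Second, $M_m(j_m)$ is a lattice in the Galois representation of $g_m$, twisted by a power of $\chi$ which depends on the model of $Y$. By (H1) this lattice is unique up to scaling. Hida's representation therefore identifies all the modules $W_m=\End(M_m)$ with $\mathrm M_2(\cO)$, in such a way that the Galois actions converge uniformly to the action on a lattice $W\subset\End(V_g)\otimes L_p$. After rescaling $\nn$ by an element of $L^\times$, we can arrange that $\nn=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$ and that $G_{\Q_p}$ acts on the line $\cO\nn\subset W_m$ through
\[ \unr(\nu_m)(j_m),\qquad \nu_m=\chi(p)\alpha_m^{-2}\longrightarrow\nu. \]

Let $\omega_{g_m}$ and $\omega_{g_m^*}$ be the de Rham classes of the two newforms, normalized by their expansions on the Tate curve. We use the Poincar\'e pairing on $X_1(N)$, with the convention $\langle x^r,y^r\rangle=\langle x,y\rangle^r$ on the coefficients. Through the comparison isomorphism, define
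\begin{equation}\label{def-period}
\cL_m=\langle t^{-j_m}\nn\cdot\omega_{g_m},\omega_{g_m^*}\rangle\in\breve\Q_p\otimes L_p,\qquad \cL_{g_\alpha}=\lim_{m\to\infty}\cL_m .
\end{equation}

Let us explain why this is the period of \cite{DR2}. Let $\eta_{g_m}$ be the unit root vector which pairs to $1$ with $\omega_{g_m^*}$. Then $t^{-j_m}\nn\cdot\omega_{g_m}=\cL_m\eta_{g_m}$. So $\cL_m$ is the period of $\omega_{g_m}$ on the quotient in the ordinary filtration, divided by the period of $\eta_{g_m}$ on the submodule. By Ohta's theorem \cite{Oh}, in the form of \cite[Proposition 10.1.1]{KLZ}, both vectors interpolate to generators of the corresponding Dieudonn\'e modules near an \'etale point. The periods $\Omega_{g_\alpha}$ and $\Xi_{g_\alpha}$ are the coordinates of these generators in weight one, on $e_g^\alpha$ and $e_g^\beta$. The interpolation factors involve only a Gauss sum, powers of $N$ and $\alpha_m$, the Atkin--Lehner pseudo-eigenvalue, and the factors $1-p^{j_m}\nu_m$ and $1-p^{j_m-1}\nu_m$. Each of them converges to an element of $L^\times$. Hence the limit in \eqref{def-period} exists, is non-zero, and equals $\Omega_{g_\alpha}/\Xi_{g_\alpha}$ modulo $L^\times$.

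Both $\cL_{g_\alpha}$ and $\log_p(u_{g_\alpha})$ lie in the $L_p$-line of $\breve\Q_p\otimes L_p$ on which Frobenius acts by $\nu$. Their ratio thus belongs to $L_p$. The line embeds in $\C_p$ by multiplication.

\subsection{The Shimura class}

Let $q$ be $n$-admissible. Push out the torsor $\Isom(\mu_q,C)$ along $\log_q$, where $C$ is the universal subgroup of order $q$. The result is an \'etale $\Z/p^n$-covering of $X_0(q)$ over $\Z[1/q]$, split at the cusp $\infty$ \cite[II.2]{Maz}. We denote its class by $\fs$. Its image under $\Z/p^n\to\mathbb G_a$, on the curve modulo $p^n$, gives by Serre duality the functional
\[ \fS:S_2(\Gamma_0(q),\cO)\to\cO/p^n \]
of \cite{HV}.

Let $J$ be the Jacobian of $X_0(q)$, and $U=T_p(J(\bar\F_p))$ the unramified quotient of $T_pJ$. We also regard $\fs$ as a $G_\Q$-invariant map $T_pJ\to\Z/p^n$. It factors through $U$, since the covering is \'etale at $p$. The dual of $\D(U)$ is the unit root part of $H^1_{\dR}(X_0(q)/\Z_p)$, so the Poincar\'e pairing attaches to a cusp form $F$ an element $[F]\in\D(U)\otimes\cO$. On $U^\vee$, the projection from de Rham to coherent cohomology is the map induced by $\Z/p^n\to\mathbb G_a$. Therefore
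\begin{equation}\label{sS}
\fs([F])=\pm\fS(F).
\end{equation}

Let $\T$ be the cuspidal Hecke algebra of level $q$ over $\Z_p$, let $I$ be its Eisenstein ideal, and put $\fm=(I,p)$. Write $\eta_\ell=T_\ell-\ell-1$, and let $\mathbf e$ be the path $\{0,\infty\}$. We use the following results of Mazur \cite[II.11, II.16, II.18]{Maz}.
\begin{enumerate}
\item[(M1)] The ideal $I$ kills $\fs$, and hence $\fS$.
\item[(M2)] The module $S_2(\Gamma_0(q),\Z_p)_\fm$ is free of rank one over $\T_\fm$.
\item[(M3)] For a suitable prime $\ell\nmid pq$, the element $\eta_\ell$ generates $I_\fm$, and $\eta_\ell\mathbf e$ generates $H_1(X_0(q),\Z_p)_\fm^+$.
\end{enumerate}
The next lemma says that $\fS$ is a higher Eisenstein element, as observed in \cite{DHRV}. We include the proof in order to fix the constant.

\begin{lemma}\label{higher}
Let $\ell\nmid pq$ be a prime, and let $F\in M_2(\Gamma_0(q),\cO)$ have constant term $a_0(F)$. Then
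\[ \fs(\eta_\ell\mathbf e)=\pm(\ell-1)\log_q\ell,\qquad \fS(\eta_\ell F)=\pm\,\fs(\eta_\ell\mathbf e)\,a_0(F), \]
with signs independent of $\ell$ and $F$.
\end{lemma}

\begin{proof}
We have $\eta_\ell\mathbf e=-\sum_{a=1}^{\ell-1}\{0,a/\ell\}$. Each summand is the loop of a matrix in $\Gamma_0(q)$ with lower right entry $\ell$. This gives the first formula.

Let $\mathcal C$ be the divisor of the two cusps. Work over $\breve\Z_p$, and trivialize the covering on $\mathcal C$. This lifts $\fs$ to a class $\tilde\fs$ in the cohomology of $X_0(q)$ relative to $\mathcal C$. A relative class can be evaluated on $\mathbf e$. It also has an image in $H^1(X_0(q),\cO_{X_0(q)}(-\mathcal C)/p^n)$, which is dual to the space of all weight two forms. Both operations are compatible with $T_\ell$. Let $\delta$ be the coboundary of the characteristic function of $\infty$. It takes the value $\pm1$ on $\mathbf e$, and the value $\pm a_0(F)$ on $F$ by the residue description of Serre duality. By (M1), $\eta_\ell\tilde\fs$ is a multiple of $\delta$. Evaluating it on $\mathbf e$ and on $F$ gives the second formula.
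\end{proof}

\begin{lemma}\label{cheb}
There is a sequence of $n$-admissible primes $q=q_n$ for which the valuation of $\log_q(u_\infty)$ stays bounded as $n\to\infty$.
\end{lemma}

\begin{proof}
Write $u_\infty=\sum_i\epsilon_i\otimes a_i$, where the $\epsilon_i$ are fundamental units of $H^+=H\cap\mathbb R$ and $a_1\ne0$. Put $H'=H(\mu_{p^n})$. The abelian group $\Gal(H'/H^+)$ acts non-trivially on $\mu_p$, so $H^1(\Gal(H'/H^+),\mu_p)=0$. Hence the $\epsilon_i$ remain independent modulo $p$-th powers in $H'$. As $H$ is unramified at $p$, some $\sigma\in G_\Q$ restricts to $\sigma_\infty$ on $H$ and fixes $\mu_{p^n}$. By Kummer theory we can also require that $\sigma$ multiply $\epsilon_1^{1/p^n}$ by a primitive $p^n$-th root of unity and fix $\epsilon_i^{1/p^n}$ for $i>1$. By Chebotarev's theorem, $\sigma$ is a Frobenius element on the fields involved. The corresponding prime $q$ is $n$-admissible, and $\log_q(u_\infty)$ is $a_1$ times a unit.
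\end{proof}

\subsection{The Perrin-Riou map near weight one}

Let $\theta\ne1$ be a unit in a finite extension of $\Q_p$, and $j\ge0$. The space $H^1(\Q_p,\unr(\theta)(j))$ is a line, and $H^0$ and $H^2$ vanish. For a class $x$, put
\[ \mathscr R(x)=\frac{1-p^{-j}\theta^{-1}}{1-p^{j-1}\theta}\times
\begin{cases}\dfrac{(-1)^{j-1}}{(j-1)!}\,t^j\log_{\BK}(x)&\text{if }j\geq1,\\[6pt] \exp^*_{\BK}(x)&\text{if }j=0.\end{cases} \]
The explicit reciprocity law for the Perrin-Riou map (\cite[Section 4]{LZ}, \cite[Section 8.2]{KLZ}) has the following consequence. If $\mathbf z$ is a class with coefficients in the two-parameter family of the characters $\unr(\theta)(j)$, then the values of $\mathscr R$ on the specializations of $\mathbf z$ are interpolated by an Iwasawa function of $(\theta,j)$ on the component $j\equiv0\pmod{p-1}$.

\begin{lemma}\label{cont}
Let $\theta_m\to\theta\ne1$. Let $x_m$ be cocycles with values in $\unr(\theta_m)(j_m)$ which converge uniformly to a cocycle $x$ with values in $\unr(\theta)$. Then $\mathscr R(x_m)\to\mathscr R(x)$.
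\end{lemma}

\begin{proof}
Since $H^2$ vanishes at $(\theta,0)$, there is a class $\mathbf z$ in the family whose specialization $z$ at that point is non-zero. Let $z_m$ be its specialization at $(\theta_m,j_m)$. Fix a Frobenius lift on which the cyclotomic character is trivial. Every class has a unique cocycle vanishing on it, and passing to these cocycles preserves convergence. Then $x_m=c_mz_m$ and $x=cz$ as cocycles, so $c_m\to c$. As $\mathscr R(z_m)\to\mathscr R(z)$, the lemma follows.
\end{proof}

\section{Diagonal cycles and a reciprocity law at two primes}

In this section $g$ is any newform satisfying (H1)--(H3). Until Section \ref{global}, the integer $n$ and the $n$-admissible prime $q$ are fixed. Note that $\chi(q)=-1$.

\subsection{Integral diagonal classes}

Let $Y_q$ be the open modular curve of level $\Gamma$ over $\Z[1/Npq]$. The two degeneracy maps give a finite morphism $\iota=(\pi_2,\pi_1):Y_q\to S=Y\times Y$. Put $\mathcal G=\cF_m^\vee\boxtimes\cF_m$. Pullback by the universal $q$-isogeny is a map $\pi_2^*\cF_m\to\pi_1^*\cF_m$, that is, a section $\phi$ of $\iota^*\mathcal G$.

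Let $A$ be $T_pJ$ or $\Z/p^n$. To a class $\lambda\in H^1(Y_q,A)$ we attach
\[ \iota_*(\lambda\cup\phi)\in H^3(S,A\otimes\mathcal G(1)). \]
The surface $S_{\bar\Q}$ is affine, so it has no cohomology in degree three. The Hochschild--Serre spectral sequence and the K\"unneth formula then give a Galois cohomology class with coefficients in
\[ A\otimes H^1(Y_{\bar\Q},\cF_m^\vee(1))\otimes H^1(Y_{\bar\Q},\cF_m). \]
Apply the transpose of $i_m$ to the second factor and $e_m$ to the third. We get a class
\[ c_m(\lambda)\in H^1(\Z[1/Npq],A\otimes W_m), \]
and the construction is functorial in $A$.

Let $\lambda_J\in H^1(Y_q,T_pJ)$ be the Kummer class of the map $Y_q\to X_0(q)\to J$ based at $\infty$, and put $\kappa_m=c_m(\lambda_J)$. The Shimura covering is split at $\infty$, so $\fs(\lambda_J)$ is the pullback of $\fs$. Hence
\begin{equation}\label{functorial}
\fs(\kappa_m)=c_m(\fs).
\end{equation}

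Choose cocycles representing the $\kappa_m$. For each $r$, the modules $W_m/p^r$ and $W/p^r$ coincide for large $m$. Moreover, there are only finitely many cocycles unramified outside $Npq$ with values in a given finite module. After passing to a subsequence, our cocycles therefore converge uniformly. We write
\[ \kappa\in H^1(\Z[1/Npq],T_pJ\otimes W),\qquad \xi=\fs(\kappa)\in H^1(\Z[1/Npq],W/p^n) \]
for the limit and its projection.

\subsection{The ramification at $q$}

Let $\omega_q:G_\Q\to\F_q^\times$ be the cyclotomic character modulo $q$.

\begin{propo}\label{atq}
On the inertia group at a prime of $\bar\Q$ above $\fq$, the class $\xi$ is the homomorphism
\[ \sigma\longmapsto\pm\,p^b\cdot\log_q(\omega_q(\sigma))\cdot\varrho(\sigma_\infty). \]
\end{propo}

\begin{proof}
By \eqref{functorial}, $\xi=c_m(\fs)$ for large $m$. The pair $(S,\mathcal G)$ has good reduction at $q$. So the restriction of this class to inertia is given by the residue of $\iota_*(\fs\cup\phi)$ in $H^2(S_{\bar\F_q},\mathcal G/p^n)$. By purity, this group does not change when we remove the finitely many pairs of supersingular points. Over their complement, $\iota$ is a finite map of smooth $\Z_q$-schemes, and residues commute with $\iota_*$.

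The special fibre of $Y_q$ has two components. On one of them $C$ is generically multiplicative, and $\Isom(\mu_q,C)$ is unramified along it. On the other, say $\Sigma$, the group $C$ is generically \'etale. There $\Isom(\Z/q,C)$ is unramified, so the residue of $\fs$ along $\Sigma$ is that of the constant class $\pm\log_q\circ\,\omega_q$. The residue we want is therefore the residue of this constant class, multiplied by the class of the correspondence $(\Sigma,\phi)$.

This correspondence is one of the two terms of the Eichler--Shimura relation. It acts on $H^1(Y_{\bar\F_q},\cF_m)$ as $\Fr_q^{\pm1}$, up to a power of $q$ and of the diamond operator $\langle q\rangle$. Now $q\equiv1\pmod{p^n}$, $\chi(q)=-1$, and $\varrho(\Fr_\fq)=\varrho(\sigma_\infty)$ is an involution. So the correspondence acts on $M_m/p^n$ as $\pm\varrho(\sigma_\infty)$. The factor $p^b$ comes from \eqref{ie}.
\end{proof}

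\subsection{The dual exponential at $p$}

In this subsection $f$ denotes a $p$-ordinary newform in $S_2(\Gamma_0(q))$, and we extend scalars to contain its coefficients. Let $a$ be its unit root at $p$. It has complex absolute value $\sqrt p$, so it is not a root of unity. The $f$-component $U_f$ of $U$ is $\unr(a)$, and the dual of $\D(U_f)$ is spanned by a unit root vector $\eta_f$.

For a $p$-adic cusp form $F$ of weight two and tame level $\Gamma$, put $\ell_f(F)=\langle\eta_f,e_{\mathrm{ord}}F\rangle$, where $\eta_f$ is pulled back to $X(\Gamma)$. This functional is continuous and satisfies $\ell_f\circ U_p=a\,\ell_f$. On classical forms of level $\Gamma$ it is the Poincar\'e pairing with $\eta_f$. Let $d$ be Serre's derivative and $F^{[p]}$ the $p$-depletion. Let $\Delta_{2,k,k}$ be the generalized diagonal cycle on the product of $X(\Gamma)$ with two copies of the Kuga--Sato variety of weight $k$. It is cut out of the small diagonal minus $\{\infty\}\times(\text{diagonal})$ by the Scholl projectors. The following is the case of weights $(2,k,k)$ of \cite[Theorem 3.14]{DR1}.

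\begin{propo}[Darmon--Rotger]\label{GZ}
Let $\breve g,\breve h$ be cusp forms of weight $k>2$ on $\Gamma$ with inverse characters. Assume that they are eigenforms away from the level, with Hecke roots $\alpha_1,\alpha_2$ and $\gamma_1,\gamma_2$ at $p$. Then
\[ \mathrm{AJ}_p(\Delta_{2,k,k})(\eta_f\otimes\omega_{\breve g}\otimes\omega_{\breve h})=\pm\frac{(k-2)!\,(1-a^{-2})}{\prod_{i,i'}(1-a^{-1}\alpha_i\gamma_{i'}p^{1-k})}\;\ell_f\big(d^{1-k}\breve g^{[p]}\cdot\breve h\big), \]
with a sign depending only on $k$.
\end{propo}

In loc.\,cit.\ the level is $\Gamma_1(Nq)$. Passing to $\Gamma$ divides both sides by the same degree.

Let $\kappa^U\in H^1(\Q_p,U\otimes W)$ be the image of $\kappa$, and let $\mathbf a$ be the operator $\Fr_p$ on $U$.

\begin{propo}\label{atp}
We have
\[ \exp^*_{\BK}(\kappa^U)=\pm\,p^b\,(1-\nu\mathbf a^{-1})(1-\nu\mathbf a/p)[G_q]\otimes\cL_{g_\alpha}^{-1}\nn. \]
\end{propo}

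\begin{proof}
The module $U$ is torsion-free, and rationally it is the sum of the $U_f$. So it suffices to treat the components $\kappa^f$ and $\kappa_m^f$ for one $f$. None of the signs below depends on $f$.

{\em Step 1: comparison with the diagonal cycle.} Consider the divisor on $X_0(q)\times Y_q$ given by the graph of $Y_q\to X_0(q)$ minus $\{\infty\}\times Y_q$. It has degree zero over $Y_q$, and its class in $H^1(Y_q,T_pJ)$ under the Leray spectral sequence is $\pm\lambda_J$. This spectral sequence is compatible with cup product by $\phi$ and with $\iota_*$. Also, the diagonal of the Kuga--Sato variety induces the identity of $\cF_m$. Hence $\kappa_m$ is $\pm p^b$ times the projection of the \'etale Abel--Jacobi image of $\Delta_{2,k_m,k_m}$ along the map to $X_0(q)$ and the two degeneracy maps. In particular, it is crystalline at $p$. The class $\phi(\pi_2^*\omega_{g_m})$ is that of $\pm q^{j_m}\breve g_m$, where $\breve g_m(z)=g_m(qz)$. Thus
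\begin{equation}\label{compare}
\big\langle\langle\log_{\BK}\kappa_m^f,\eta_f\rangle\cdot\omega_{g_m},\omega_{g_m^*}\big\rangle=\pm\,p^bq^{j_m}\,\mathrm{AJ}_p(\Delta_{2,k_m,k_m})(\eta_f\otimes\omega_{\breve g_m}\otimes\omega_{g_m^*}).
\end{equation}

{\em Step 2: reduction to the line of $\nn$.} The graded pieces of $U_f\otimes W_m$ are
\[ U_f\otimes\nn=\unr(a\nu_m)(j_m),\qquad \unr(a)^{\oplus2},\qquad \unr(a/\nu_m)(-j_m). \]
The crystalline Frobenius does not have the eigenvalue $1$, so the Bloch--Kato exponential identifies $H^1_{\mathrm f}$ with $D_{\dR}/\mathrm{Fil}^0$. Only the first piece contributes to this quotient. Hence $\kappa_m^f$ comes from a class $x_m\in H^1(\Q_p,U_f\otimes\nn)$.

The $x_m$ can be represented by convergent cocycles. Indeed, modulo $U_f\otimes\nn$ the chosen cocycle for $\kappa_m^f$ is the coboundary of a vector $w_m$. For a Frobenius lift $\sigma$ we have $(\sigma-1)w_m=\kappa_m^f(\sigma)$. Since $\sigma-1$ is invertible in the limit, the $w_m$ converge. Subtract the coboundaries of convergent lifts of the $w_m$. We get $x_m\to x$, where $x$ maps to $\kappa^f$.

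Write $\langle\log_{\BK}x_m,\eta_f\rangle=y_mt^{-j_m}\nn$ and $\langle\exp^*_{\BK}x,\eta_f\rangle=y\,\nn$. The left side of \eqref{compare} is $y_m\cL_m$. The four products of Hecke roots of $g_m$ and $g_m^*$ are $\nu_m^{-1}$, $p^{j_m}$, $p^{j_m}$ and $\nu_mp^{2j_m}$. Proposition \ref{GZ} gives
\[ \frac{1-p^{-j_m}(a\nu_m)^{-1}}{(j_m-1)!}\,y_m\cL_m=\pm\frac{p^bq^{j_m}(1-a^{-2})}{(1-a^{-1})^2(1-p^{j_m}\nu_m/a)}\;\ell_f\big(d^{-j_m}\breve g_m^{[p]}\cdot g_m^*\big). \]

{\em Step 3: the limit.} Put $\breve g(z)=g(qz)$, and let $\mathsf V$ be the operator $F(z)\mapsto F(pz)$. We have $q^{j_m}\to1$, $d^{-j_m}\breve g_m^{[p]}\to\breve g^{[p]}$ and $g_m^*\to g^*_{1/\beta}$. The operator $U_p$ kills $\breve g^{[p]}\cdot\mathsf Vg^*$. So $B=\ell_f(\breve g^{[p]}g^*)$ does not change when $g^*$ is replaced by either of its stabilizations. Lemma \ref{cont} yields
\begin{equation}\label{limit}
\frac{1-(a\nu)^{-1}}{1-a\nu/p}\;y\,\cL_{g_\alpha}=\pm\,p^b\,\frac{1-a^{-2}}{(1-a^{-1})^2}\,B .
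\end{equation}

It remains to compute $B$. For $\gamma\in\{\alpha,\beta\}$ and $\gamma'\in\{1/\alpha,1/\beta\}$ we have $\breve g^{[p]}=(1-\gamma\mathsf V)\breve g_\gamma$ and $U_p(\mathsf V\breve g_\gamma\cdot g^*_{\gamma'})=\gamma'\breve g_\gamma g^*_{\gamma'}$. Hence $B=(1-\gamma\gamma'/a)\,\ell_f(\breve g_\gamma g^*_{\gamma'})$. Write $g=(\alpha g_\alpha-\beta g_\beta)/(\alpha-\beta)$, and similarly for $g^*$. Adding the four terms, as in Rankin's identity, gives
\[ \langle\eta_f,G_q\rangle=\ell_f(\breve g\,g^*)=\frac{1-a^{-2}}{(1-a^{-1})^2(1-\nu/a)(1-(a\nu)^{-1})}\,B. \]
Together with \eqref{limit}, this shows that $y\,\cL_{g_\alpha}=\pm p^b(1-\nu/a)(1-a\nu/p)\langle\eta_f,G_q\rangle$.
\end{proof}

\begin{remark}
For $f$ congruent to the Eisenstein series, the factor $1-a^{-1}$ is not a unit, and its valuation is not bounded as $q$ varies. This is why we pass to the limit in characteristic zero, where it cancels, before reducing modulo $p^n$.
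\end{remark}

\subsection{Global duality}\label{global}

\begin{proof}[Proof of Theorem \ref{tame}]
After multiplying $u$ by an integer, Kummer theory turns it into a class in $H^1(\Q,W^\vee(1))$, unramified outside $Np$. Its restriction at a prime dividing $N$ is torsion, since it comes from units. After a further multiplication, these restrictions vanish. None of this depends on $n$ or $q$. As $p$ is odd, the reciprocity law of class field theory reduces to
\begin{equation}\label{PT}
\langle\xi,u\rangle_p+\langle\xi,u\rangle_q=0\quad\text{in }\cO/p^n.
\end{equation}

At $q$, the element $\varrho(\sigma_\infty)$ is Galois invariant. By Proposition \ref{atq}, $\xi$ differs from the class $\pm p^b(\log_q\circ\,\omega_q)\varrho(\sigma_\infty)$ by an unramified class, which pairs trivially with $u$. Local class field theory gives
\[ \langle\xi,u\rangle_q=\pm\,p^b\log_q(u_\infty). \]

At $p$, put $M=U\otimes W$. Then $\langle\xi,u\rangle_p$ is the pairing of $\kappa^U$ with the Kummer class of
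\[ \fs\otimes u\in\big(M^\vee/p^n\otimes(1+p\breve\Z_p)\big)^{G_{\Q_p}}. \]
The map $p^{-1}\log_p$ identifies this group with $\D(M^\vee/p^n)$. Since $\D$ is exact, $\fs\otimes u$ lifts to a Kummer class with coefficients in $M^\vee(1)$. The definition of the dual exponential then gives
\[ \langle\xi,u\rangle_p=\pm\,\fs\big(\langle\, p\exp^*_{\BK}\kappa^U,\;p^{-1}\log_pu\,\rangle\big), \]
where the inner pairing contracts $W$ with $W^\vee$ and takes values in $\D(U)\otimes\cO$. Now use Proposition \ref{atp}, the relation $\fs\circ\mathbf a=\fs$, and \eqref{sS}. The form $G_q$ is $p$-integral, and the scalar $\log_p(u_{g_\alpha})/\cL_{g_\alpha}\in L_p$ is fixed. Therefore
\[ \langle\xi,u\rangle_p\approx\pm\,p^b\,\cE(g_\alpha)\,\frac{\log_p(u_{g_\alpha})}{\cL_{g_\alpha}}\,\fS(G_q). \]
The theorem follows from \eqref{PT}, because $b$ is independent of $n$ and $q$.
\end{proof}

We write $\bar F$ for the form whose coefficients are the complex conjugates of those of $F$. Then $\bar G_q$ is the trace of $g(z)g^*(qz)$. The Atkin--Lehner involution sends $G_q$ to $\chi(q)\bar G_q=-\bar G_q$. It equals $-U_q$, so it acts by $-1$ on $\fS$, and
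\begin{equation}\label{conjG}
\fS(\bar G_q)=\fS(G_q).
\end{equation}

\begin{coro}\label{general}
Let $g$ be any newform satisfying {\rm (H1)--(H3)}.
\begin{enumerate}
\item[(a)] If $\fS(G_q)^2\approx\gamma^2\log_q(u_\infty)^2$ for a constant $\gamma$, then $\cL_{g_\alpha}=\pm\gamma\,\cE(g_\alpha)\log_p(u_{g_\alpha})$.
\item[(b)] The Harris--Venkatesh conjecture for $g$ implies the period conjecture \eqref{PC}.
\item[(c)] The logarithms $\log_p(u_{g_\alpha})$ and $\log_p(u_{g_\beta})$ are non-zero, and
\[ \frac{\cL_{g_\alpha}}{\cE(g_\alpha)\log_p(u_{g_\alpha})}=\pm\frac{\cL_{g_\beta}}{\cE(g_\beta)\log_p(u_{g_\beta})}. \]
\end{enumerate}
\end{coro}

\begin{proof}
Square the congruence of Theorem \ref{tame} and let $q$ run through the primes of Lemma \ref{cheb}. Since $\cL_{g_\alpha}\ne0$, we find that $\log_p(u_{g_\alpha})\neq0$ and that
\[ \Big(\frac{\cL_{g_\alpha}}{\cE(g_\alpha)\log_p(u_{g_\alpha})}\Big)^2=\lim_{n\to\infty}\Big(\frac{\fS(G_{q_n})}{\log_{q_n}(u_\infty)}\Big)^2. \]
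This proves (a). It also proves (c), as the right side does not involve the stabilization. The conjecture, as stated in \cite[Conjecture 1.1]{DHRV}, gives $\fS(\bar G_q)\approx\gamma\log_q(u_\infty)$ with $\gamma\in L$. So (b) follows from (a) and \eqref{conjG}.
\end{proof}

Part (c) is \cite[Proposition 5.1]{Riv}, with an explicit constant and without the assumption that two regulators are non-zero.

\section{Theta series and Eisenstein congruences}\label{theta}

Now let $g$ be the theta series of a character $\psi_g$ of a quadratic field $K$ of discriminant $D$. The quotient $\psi$ of $\psi_g$ by its conjugate is a non-trivial ring class character, of conductor $c$ say. It is totally odd if $K$ is real. We have
\[ \ad^0(V_g)=\chi_K\oplus\Ind_K^\Q\psi, \]
of conductor $(Dc)^2$. We enlarge $H$ so that it contains the ring class field of conductor $c$. In this section $f$ runs over all the newforms in $S_2(\Gamma_0(q))$. We write $F=\sum_fF_f\cdot f$ for the expansion of a cusp form, and put
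\[ \Lambda_f=\frac{L(f\otimes g\otimes g^*,1)}{(8\pi^2\langle f,f\rangle)^2}=\frac{L(f/K,1)\,L(f/K,\psi,1)}{(8\pi^2\langle f,f\rangle)^2},\qquad \langle f,f\rangle=\int_{\Gamma_0(q)\backslash\mathcal H}|f|^2dx\,dy. \]
Following the strategy of \cite{Lec}, we express $\Lambda_f$ in two ways and reduce modulo the Eisenstein ideal. The local integrals at the primes dividing $N$ never have to be evaluated.

\subsection{Triple product periods}

\begin{propo}\label{ichino}
There is a polynomial $\mathcal P$ in variables indexed by the primes $v\mid N$, depending only on $g$, such that
\[ |(G_q)_f|^2=\mathcal P\big((a_v(f))_v\big)\cdot\Lambda_f \]
for all $q$ and $f$. Its value at the eigenvalues of the Eisenstein series is
\[ \mathcal P\big((v+1)_v\big)=|D|c\cdot\Big(\frac{\|g\|^2}{L'(\ad^0V_g,0)}\Big)^2. \]
\end{propo}

\begin{proof}
We apply Ichino's formula \cite{Ich} to $\bar f$, $q^{1/2}g(qz)$ and $g^*$. At each finite prime $v$, one of the three local vectors is the normalized spherical vector of a tempered representation $\Ind(\mu_1,\mu_2)$. Let $\pi_1,\pi_2$ be the other two representations, and $\mathcal W_1,\mathcal W_2$ the Whittaker functions of the other two vectors, for opposite additive characters. Put
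\[ \Psi_v=\frac{L(1,\mu_1/\mu_2)}{L(\frac12,\pi_1\times\pi_2\otimes\mu_1)}\int_{\GL_2(\Z_v)}\int_{\Q_v^\times}(\mathcal W_1\mathcal W_2)\Big(\begin{pmatrix}y&0\\0&1\end{pmatrix}k\Big)\mu_1(y)|y|^{-1/2}\,d^\times y\,dk, \]
where $\Z_v^\times$ and $\GL_2(\Z_v)$ have volume one. This is $1$ for unramified data. By \cite[Lemma 3.4.2]{MV}, Ichino's local integral is $|\Psi_v|^2$, once the Petersson norms are expressed through Whittaker functions. The archimedean integral in weights $(2,1,1)$ is evaluated in \cite[Section 3]{Hs}. Let $\mu$ be the degree of $X_1(N)\to X(1)$. The formula becomes
\begin{equation}\label{ich}
\Big|\frac{1}{\mu(q+1)}\int_{\Gamma\backslash\mathcal H}\overline{f(z)}\;q^{1/2}g(qz)\,g^*(z)\,dx\,dy\Big|^2=\frac{L(f\otimes g\otimes g^*,1)}{(8\pi^2)^2}\prod_{v\mid Nq}|\Psi_v|^2 .
\end{equation}

At $v=q$ the spherical vector $\varphi$ belongs to $g^*$, and $\Psi_q$ is the value of an invariant trilinear form. Acting by the Atkin--Lehner element, we can use the new vectors of $f$ and $g$, and replace $\varphi$ by its translate $\varphi'$ under $\mathrm{diag}(1,q)$. This does not change $|\Psi_q|$. The trilinear form then vanishes on $\varphi$, because $f$ is new at $q$. On $\GL_2(\Z_q)$, the function $\varphi'-\mu_1(q)q^{-1/2}\varphi$ is $\mu_2(q)q^{1/2}/L(1,\mu_1/\mu_2)$ times the characteristic function of the Iwahori subgroup. That subgroup has volume $1/(q+1)$, and the remaining integral over $y$ is $L(\frac12,\pi_1\times\pi_2\otimes\mu_1)$. So $|\Psi_q|=q^{1/2}/(q+1)$, and these factors cancel in \eqref{ich}.

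At $v\mid N$ the spherical vector belongs to $f$. We have $\mu_1=\mu_2^{-1}=|\cdot|^{s_v}$, where $s_v\in i\mathbb R$ and $a_v(f)=v^{1/2}(v^{s_v}+v^{-s_v})$. Moreover $\mathcal W_1\mathcal W_2=|\mathcal W_{g,v}|^2$. By local Rankin--Selberg theory, $\Psi_v=\Psi_v(s_v)$ for a Laurent polynomial $\Psi_v(s)$ in $v^s$, with real coefficients depending only on $g$. Thus $|\Psi_v|^2=\Psi_v(s_v)\Psi_v(-s_v)$ is a polynomial in $a_v(f)$. This proves the first claim, with $\mathcal P=\mu^2\prod_{v\mid N}\Psi_v(s_v)\Psi_v(-s_v)$.

Put $\Psi(s)=\mu\prod_{v\mid N}\Psi_v(s)$, so that $\mathcal P((v+1)_v)=\Psi(\frac12)\Psi(-\frac12)$. Let $E^*(z,s)$ be the completed real analytic Eisenstein series of level one. It is invariant under $s\mapsto1-s$ and has residue $-\frac12$ at $s=0$. Unfolding gives
\[ \int_{\Gamma_1(N)\backslash\mathcal H}|g(z)|^2E^*(z,s)\frac{dx\,dy}{y}=(2\pi)^{-2s}\,\Gamma(s)^2\,\zeta(s)\,L(\ad^0V_g,s)\,\Psi(s-\tfrac12). \]
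Comparing residues at $s=0$, we get $\Psi(-\frac12)=\|g\|^2/L'(\ad^0V_g,0)$. The function $L(\ad^0V_g,s)$ has root number $1$ and conductor $(Dc)^2$. Comparing the two functional equations, we get $\Psi(s)=|Dc|^{2s}\Psi(-s)$. The second claim follows.
\end{proof}

The ratio $\|g\|^2/L'(\ad^0V_g,0)$ belongs to $L^\times$. This is the classical consequence of the Rankin--Selberg method noted in \cite[Section 6]{St}.

\subsection{Toric periods}

Put $w=2$ if $K$ is real. If $K$ is imaginary, put $w=w_1w_c$, where $w_r$ is half the number of units in the order $\cO_r$ of conductor $r$.

\begin{propo}\label{toric}
There is an element $\varepsilon\in L\cdot u_\infty$ with $\log|\varepsilon|=L'(\ad^0V_g,0)$. For every $n$-admissible $q$ there is a form $\Theta\in S_2(\Gamma_0(q),\cO_L)$ such that
\begin{enumerate}
\item[(a)] $|\Theta_f|^2=w^2|D|c\cdot\Lambda_f$ for every $f$;
\item[(b)] $\fS(\Theta)=\fS(\bar\Theta)=\pm\,w\log_q(\varepsilon)$.
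\end{enumerate}
\end{propo}

\begin{proof}[Proof for real $K$]
Here $q$ splits in $K$. Write also $\fq$ for the prime of $K$ below $\fq$. We have $\psi(\fq)=-1$, because $\varrho(\Fr_\fq)$ has eigenvalues $1$ and $-1$. For a narrow class $\fa$ of an order $\cO_r$, let $\gamma_\fa\in\Gamma_0(q)$ be the matrix of the fundamental totally positive unit of $\cO_r$, acting on the oriented pair of lattices $\fa\supset\fa\fq$. In $H_1(Y_0(q),\cO_L)$, put
\[ x=\sum_{\fa\in\Pic^+(\cO_1)}\gamma_\fa,\qquad y=\sum_{\fa\in\Pic^+(\cO_c)}\psi(\fa)\gamma_\fa . \]
Complex conjugation reverses the orientation of the lattices. So it fixes $x$ and negates $y$. Let $\Theta=\Theta(x,y)$ be the cusp form whose $r$-th coefficient is the intersection number $x\cdot T_ry$.

Put $\omega_f=2\pi if(z)dz$. Riemann's bilinear relation gives $|\Theta_f|=2\,|\int_x\omega_f\int_y\omega_f|/(8\pi^2\langle f,f\rangle)$. The explicit Waldspurger formula (\cite[Theorem 6.3.1]{Po} for conductor one, and \cite{CST} for any conductor) states that
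\[ \Big|\int_x\omega_f\Big|^2=\sqrt D\,L(f/K,1),\qquad \Big|\int_y\omega_f\Big|^2=c\sqrt D\,L(f/K,\psi,1). \]
This proves (a).

Let $h^+$ be the narrow class number of $K$, and $\epsilon_+>1$ its fundamental totally positive unit. The unit $u_\infty$ is a multiple of $\epsilon_+$, and the class number formula shows that we can take
\[ \varepsilon=\epsilon_+\otimes\tfrac12h^+L(\psi,0). \]
The diagonal entries of the matrices in $x$ reduce modulo $q$ to $\epsilon_+^{\pm1}$, in an order independent of $\fa$. So $\fs(x)=\pm h^+\log_q\epsilon_+$.

Let $F$ be the weight two modular form with coefficients $\mathbf e\cdot T_ry$ for $r\ge1$. By (M3), the $\fm$-component of $x$ in $H_1(X_0(q),\Z_p)$ is $\tau\eta_\ell\mathbf e$ for some $\tau\in\T_\fm$. The $\fm$-component of $\Theta$ is then $\tau\eta_\ell F$. By (M1) and Lemma \ref{higher}, we obtain
\[ \fS(\Theta)=\pm\,\fs(x)\,a_0(F), \]
provided that $a_0(F)$ is $p$-integral. Let $E_2$ be the Eisenstein series of level $q$ with $a_1=1$. If $y$ is replaced by the loop around $\infty$, then $F$ becomes $\pm E_2$. Taking Eisenstein components, it follows that $a_0(F)=\pm\int_yE_2(z)dz$. Now $24\cdot2\pi i\,E_2(z)dz=d\log(\Delta(qz)/\Delta(z))$. So, if $\Phi(\fa)\in\Z$ is the Rademacher invariant of the class of $\gamma_\fa$ in $\mathrm{SL}_2(\Z)$,
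\[ a_0(F)=\pm\frac1{24}\sum_\fa\psi(\fa)\big(\Phi(\fa)-\Phi(\fa\fq)\big)=\pm\frac1{12}\sum_\fa\psi(\fa)\Phi(\fa)=\pm L(\psi,0). \]
The last equality is Meyer's formula \cite{Mey}. This number is $p$-integral, and it is unchanged when $\psi$ is replaced by $\psi^{-1}$. This proves (b).
\end{proof}

\begin{proof}[Proof for imaginary $K$]
Here $q$ is inert in $K$. Let $\mathcal S$ be the group of divisors on the supersingular points in characteristic $q$, with Gross's pairing. For $x,y\in\mathcal S$ there is a weight two form $\Theta(x,y)$ with coefficients $\langle x,T_ry\rangle$ and constant term $\frac12\deg x\deg y$ \cite[Section 5]{Gr}. Let $A_\fa$ be the reduction of $\C/\fa^{-1}$ at $\fq$, and take
\[ x=\sum_{\fa\in\Pic(\cO_1)}[A_\fa],\qquad y=\sum_{\fa\in\Pic(\cO_c)}\psi(\fa)[A_\fa],\qquad\Theta=\Theta(x,y). \]
Then $\deg x=h_K$ and $\deg y=0$. By \cite[Theorem 1.2]{CST}, the $f$-component of $y$ has squared length
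\[ \frac{w_c^2\,c\sqrt{|D|}\;L(f/K,\psi,1)}{8\pi^2\langle f,f\rangle}, \]
and similarly for $x$. The two components lie on the same line, so (a) follows.

For an isogeny $\phi:A\to A'$ of degree prime to $q$, put
\[ \Delta(\phi)=(\deg\phi)^{-6}\,\Delta(A',\omega')/\Delta(A,\phi^*\omega'). \]
This is independent of the differential $\omega'$ and multiplicative in $\phi$. For supersingular curves it lies in $\F_{q^2}^\times$. If $\phi$ is an endomorphism acting on differentials by $z$, then $\Delta(\phi)=z^{6(1-q)}$, which is killed by $\log_q$. So $\Sigma([A']-[A])=\log_q\Delta(\phi)$ defines a functional on the degree zero part $\mathcal S^0$. The product of $\Delta(\phi)$ over the isogenies of prime degree $\ell$ with a given source is $\pm\ell^{12-6(\ell+1)}$, as one sees on the Tate curve. Hence
\[ \Sigma(\eta_\ell y')=-6(\ell-1)\log_q(\ell)\deg y'\qquad(y'\in\mathcal S). \]
In particular, $\Sigma$ factors through $\mathcal S^0_\fm$. By \cite{Em}, $\mathcal S_\fm$ is free of rank one over the localized Hecke algebra of $M_2(\Gamma_0(q))$. So $\mathcal S_\fm^0=\eta_\ell\mathcal S_\fm$ for $\ell$ as in (M3). Write the $\fm$-component of $y$ as $\eta_\ell y'$. Lemma \ref{higher}, applied to $\Theta(x,y')$, gives
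\begin{equation}\label{CMeval}
\fS(\Theta)=\pm\frac{h_K}{12}\,\Sigma(y).
\end{equation}

Let $\fa$ be an ideal of $\cO_c$ prime to $cq$, with $\fa^r=(z)$, and let $\phi_\fa$ be the isogeny $\C/\cO_c\to\C/\fa^{-1}$. By the theory of complex multiplication, the element
\[ \epsilon(\fa)=\Delta(\phi_\fa)\cdot(\bar z/z)^{6/r} \]
belongs to $\cO_H^\times\otimes\Q$ and depends only on the class of $\fa$. The Artin symbol of $\mathfrak b$ sends it to $\epsilon(\fa\mathfrak b)/\epsilon(\mathfrak b)$, and $\sigma_\infty$ sends it to $\epsilon(\fa^{-1})$. Therefore
\[ \varepsilon=-\frac{h_K}{24\,w}\sum_{\fa\in\Pic(\cO_c)}\epsilon(\fa)\otimes\big(\psi(\fa)+\psi(\fa)^{-1}\big) \]
is fixed by $\sigma_\infty$ and lies in the $\ad^0(V_g)$-isotypic part of the units. So it belongs to $L\cdot u_\infty$. We have $L(\chi_K,0)=h_K/w_1$, and Kronecker's limit formula \cite{Mey} reads
\[ L'(\psi,0)=-\frac1{12w_c}\sum_\fa\psi(\fa)\log|\Delta(\phi_\fa)|. \]
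Hence $\log|\varepsilon|=L'(\ad^0V_g,0)$. To compute $\log_q(\varepsilon)$, group $\fa$ with $\bar\fa$. The factors $\bar z/z$ cancel, so $\epsilon(\fa)\epsilon(\bar\fa)=\Delta(\phi_\fa)\overline{\Delta(\phi_\fa)}$. Since $\sigma_\infty=\Fr_\fq$ and $q\equiv1\pmod{p^n}$, the two factors on the right have the same discrete logarithm. It follows that $w\log_q(\varepsilon)=-\frac{h_K}{12}\Sigma(y)$, and that $\Sigma(y)$ is unchanged when $\psi$ is inverted. Now (b) follows from \eqref{CMeval}.
\end{proof}

\begin{remark}
The constants can be tested on $g=\eta(z)\eta(23z)$ and $q=11$. Here $w=1$ and $\mathcal P$ is the constant $23\cdot11^2$, so the two propositions predict $G_q=\pm11\,\Theta$. Labelling supersingular curves by their $j$-invariants, we have $x=[0]+2[1728]$ and $y=\pm([0]-[1728])$, so the first coefficient of $\Theta$ is $\pm(3-4)$. The first coefficient of $G_q/11$ is, up to sign, the $23$rd coefficient of $g(z)g(11z)$, which is $-1$.
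\end{remark}

\subsection{The period formula}

\begin{proof}[Proof of Theorem \ref{main}]
Identify $\C$ with $\bar\Q_p$ compatibly with our embeddings, and enlarge $L_p$ to contain the coefficients of $\mathcal P$. This is independent of $q$. Newforms of level $q$ have real coefficients, so Propositions \ref{ichino} and \ref{toric}(a) give
\[ (G_q)_f\,(\bar G_q)_f=\frac{\mathcal P((a_v(f))_v)}{w^2|D|c}\;\Theta_f\,\bar\Theta_f\qquad\text{for every }f. \]
Choose a generator $F_0$ as in (M2), and write the $\fm$-component of a cusp form $F$ as $\tau(F)F_0$, with $\tau(F)\in\T_\fm\otimes\cO$. This ring is reduced and flat over $\cO$, so
\[ \tau(G_q)\,\tau(\bar G_q)=\frac{\mathcal P((T_v)_v)}{w^2|D|c}\;\tau(\Theta)\,\tau(\bar\Theta). \]
The denominators in this identity are independent of $q$. Clear them, reduce modulo $(I,p^n)$, and multiply by $\fS(F_0)^2$. By (M1), we get
\[ \fS(G_q)\,\fS(\bar G_q)\approx\frac{\mathcal P((v+1)_v)}{w^2|D|c}\;\fS(\Theta)\,\fS(\bar\Theta). \]
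Now apply \eqref{conjG} and Propositions \ref{ichino} and \ref{toric}(b). The result is
\[ \fS(G_q)^2\approx\Big(\frac{\|g\|^2}{\log|\varepsilon|}\log_q(\varepsilon)\Big)^2\approx\Big(\frac{\|g\|^2}{\log|u_\infty|}\log_q(u_\infty)\Big)^2. \]
The constant $\|g\|^2/\log|u_\infty|$ is in $L^\times$, because $\|g\|^2/\log|\varepsilon|$ is and $\varepsilon\in L^\times u_\infty$. We conclude by Corollary \ref{general}(a).
\end{proof}

\section{Applications to the elliptic Stark conjecture}

Let $E/\Q$ have conductor $pN_f$ and split multiplicative reduction at $p$. From now on $f$ is its newform. Rivero's \cite[Proposition 5.2]{Riv} relates three statements: the elliptic Stark conjecture, a formula for the second derivative of $\Lp^f$, and \eqref{PC}. When the two regulators involved are non-zero, any two of them imply the third. By Theorem \ref{main}, the first two are therefore equivalent, in the setting of that proposition, whenever $g$ is a theta series. The form $h$ need not be one.

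\subsection{Theta series at an inert prime}\label{inert}

Let $g$ and $h$ be cuspidal theta series of the same quadratic field $K$, with inverse characters and satisfying (H1). We place ourselves in the setting of \cite{BSV2}, by assuming the following.
\begin{itemize}
\item The prime $p$ is inert in $K$, the discriminant $D$ is prime to $N_f$, and $E[p]$ is irreducible.
\item The part $N^-$ of $N_f$ supported at inert primes is squarefree, and $\chi_K(-N^-)=1$.
\item The two characters of $K$ which induce $V_g$ and $V_h$ have conductors prime to $pDN_f$.
\end{itemize}
Write $V_{gh}=V_{\psi_1}\oplus V_{\psi_2}$. Let $P_i$ be the Heegner point, or the Stark--Heegner point \cite{Dar}, attached to $\psi_i$. In the real case it is only known to be a local point.

We have $\beta_g=-\alpha_g$, and we choose $\alpha_h=1/\alpha_g$. Let $\tau_g$ be the involution of $V_g$ which acts by $1$ and $-1$ on the two lines of the inducing characters. Conjugation by $G_\Q$ multiplies it by $\chi_K$. So it exchanges the two eigenlines of $\Fr_p$, and we take $e_g^\beta=\tau_ge_g^\alpha$. We do the same for $h$. Then $\tau=\tau_g\otimes\tau_h$ commutes with $G_\Q$, and we number the characters so that $V_{\psi_1}$ and $V_{\psi_2}$ are its eigenspaces for $1$ and $-1$.

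Put $\mathrm{Sel}=H^1_{\mathrm f}(\Q,V_pE\otimes V_{gh})=\mathrm{Sel}_1\oplus\mathrm{Sel}_2$. For $x\in\mathrm{Sel}$, write the logarithm of its localization at $p$ as
\[ \log_E(x)=\sum_{\gamma,\gamma'\in\{\alpha,\beta\}}\lambda_{\gamma\gamma'}(x)\;e_g^\gamma\otimes e_h^{\gamma'}. \]
In these coordinates, the regulator in \eqref{ES} is
\[ \Reg_{g_\alpha}(x,y)=\lambda_{\alpha\alpha}(x)\lambda_{\alpha\beta}(y)-\lambda_{\alpha\alpha}(y)\lambda_{\alpha\beta}(x). \]
If $x\in\mathrm{Sel}_i$ comes from a global point $Q$ in the $\psi_i$-eigenspace, then $\lambda_{\beta\beta}(x)$ is $\log_E(Q^+)$ up to $L^\times$.

We write $\doteq$ for equality up to $\bar\Q^\times$. We use the following facts about the generalized Kato class $\kappa_E=\kappa(f,g_\alpha,h_\alpha)$, for the test vectors fixed in \cite{BSV2}. It belongs to $\mathrm{Sel}$, and
\begin{equation}\label{BSV}
\begin{gathered}
\lambda_{\alpha\alpha}(\kappa_E)=0,\qquad \Xi_{g_\alpha}\Omega_{h_\alpha}\,\lambda_{\alpha\beta}(\kappa_E)\doteq\Lp^{g_\alpha},\\
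\Omega_{g_\alpha}\Omega_{h_\alpha}\,\lambda_{\beta\beta}(\kappa_E)\doteq\log_E(P_1^+)\log_E(P_2^+).
\end{gathered}
\end{equation}
The first relation is the balanced local condition, and the second is the reciprocity law \cite[Theorem A]{BSV1}. Its Euler factor is finite and non-zero here, since $\alpha_g\beta_h=-1$. The third is \cite[Theorem A]{BSV2}; see also \cite{DR3} for real fields.

\begin{theorem}\label{ESthm}
Assume that $\log_E(P_1^+)\log_E(P_2^+)\ne0$. There are classes $x_i\in\mathrm{Sel}_i$ such that $\lambda_{\beta\beta}(x_i)=\log_E(P_i^+)$ and
\[ \Lp^{g_\alpha}\doteq\frac{\Reg_{g_\alpha}(x_1,x_2)}{\log_p(u_{g_\alpha})}. \]
\begin{enumerate}
\item[(a)] If $K$ is imaginary, the $x_i$ are algebraic multiples of the Heegner points and form a basis of $\mathrm{Sel}$. So the elliptic Stark conjecture holds modulo $\bar\Q^\times$.
\item[(b)] Let $K$ be real. Suppose that $\mathrm{Sel}$ is spanned by two global points $Q_i\in\mathrm{Sel}_i$. Then the elliptic Stark conjecture holds modulo $\bar\Q^\times$ if
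\[ \log_E(P_1^+)\log_E(P_2^+)\doteq\log_E(Q_1^+)\log_E(Q_2^+). \]
The converse is true when $\Lp^{g_\alpha}\neq0$. The displayed condition is satisfied if $P_1$ and $P_2$ are global, as conjectured in \cite{Dar}.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{BSV}, $\lambda_{\beta\beta}(\kappa_E)\ne0$. Define
\[ x_1=\frac{\log_E(P_1^+)}{\lambda_{\beta\beta}(\kappa_E)}\,(1+\tau)\kappa_E,\qquad x_2=\frac{\log_E(P_2^+)}{\lambda_{\beta\beta}(\kappa_E)}\,(1-\tau)\kappa_E . \]
The involution $\tau$ exchanges $\alpha$ and $\beta$ in both indices, and $\lambda_{\alpha\alpha}(\kappa_E)=0$. Hence $\lambda_{\beta\beta}(x_i)=\log_E(P_i^+)$, and
\[ \Reg_{g_\alpha}\big((1+\tau)\kappa_E,(1-\tau)\kappa_E\big)=2\Reg_{g_\alpha}(\tau\kappa_E,\kappa_E)=2\,\lambda_{\beta\beta}(\kappa_E)\,\lambda_{\alpha\beta}(\kappa_E). \]
Using \eqref{BSV} again,
\[ \Reg_{g_\alpha}(x_1,x_2)\doteq\Omega_{g_\alpha}\Omega_{h_\alpha}\lambda_{\alpha\beta}(\kappa_E)\doteq\cL_{g_\alpha}\cdot\Lp^{g_\alpha}. \]
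The formula now follows from Theorem \ref{main}.

Suppose that $\mathrm{Sel}_i$ is a line spanned by a global point $Q_i$. Comparing the coordinates $\lambda_{\beta\beta}$, we find that $\log_E(Q_i^+)\ne0$ and
\[ x_i\doteq\frac{\log_E(P_i^+)}{\log_E(Q_i^+)}\,Q_i . \]
This proves (b). If $K$ is imaginary, the Heegner point $P_i$ is non-zero by assumption, and $E$ has no complex multiplication. Kolyvagin's theorem, in the generality of \cite{Nek}, then says that $P_i$ spans $\mathrm{Sel}_i$. We may take $Q_i=P_i$, and (a) follows.
\end{proof}

\subsection{Exotic forms}

Only Section \ref{theta} uses that $g$ is dihedral. For an exotic form, the proof of Corollary \ref{general} still expresses the constant in \eqref{PC}, up to sign, as a limit of the ratios $\fS(G_q)/\log_q(u_\infty)$. We have not evaluated this limit. We close with the statement that Theorem \ref{main} suggests.

\begin{question}
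Let $g$ be exotic, and suppose that $\|g\|^2/\log|u_\infty|$ is algebraic, as Stark's conjecture for $\ad^0(V_g)$ predicts. Does the formula of Theorem \ref{main} hold for $g$?
\end{question}

\begin{thebibliography}{DHRV}

\bibitem[BeDi]{BeDi} J. Bella\"iche and M. Dimitrov, {\em On the eigencurve at classical weight 1 points}, Duke Math. J. {\bf 165} (2016).

\bibitem[BSV1]{BSV1} M. Bertolini, M. A. Seveso and R. Venerucci, {\em Reciprocity laws for balanced diagonal classes}, Ast\'erisque {\bf 434} (2022), 77--174.

\bibitem[BSV2]{BSV2} M. Bertolini, M. A. Seveso and R. Venerucci, {\em Balanced diagonal classes and rational points on elliptic curves}, Ast\'erisque {\bf 434} (2022), 175--201.

\bibitem[CST]{CST} L. Cai, J. Shu and Y. Tian, {\em Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory {\bf 8} (2014).

\bibitem[Dar]{Dar} H. Darmon, {\em Integration on $\mathcal H_p\times\mathcal H$ and arithmetic applications}, Ann. of Math. {\bf 154} (2001).

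\bibitem[DHRV]{DHRV} H. Darmon, M. Harris, V. Rotger and A. Venkatesh, {\em The derived Hecke algebra for dihedral weight one forms}, Michigan Math. J. {\bf 72} (2022).

\bibitem[DLR]{DLR} H. Darmon, A. Lauder and V. Rotger, {\em Stark points and $p$-adic iterated integrals attached to modular forms of weight one}, Forum Math. Pi {\bf 3} (2015).

\bibitem[DR1]{DR1} H. Darmon and V. Rotger, {\em Diagonal cycles and Euler systems I: a $p$-adic Gross--Zagier formula}, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 47} (2014), 779--832.

\bibitem[DR2]{DR2} H. Darmon and V. Rotger, {\em Elliptic curves of rank two and generalised Kato classes}, Res. Math. Sci. {\bf 3} (2016), no. 27.

\bibitem[DR3]{DR3} H. Darmon and V. Rotger, {\em Stark--Heegner points and diagonal classes}, Ast\'erisque {\bf 434} (2022).

\bibitem[Em]{Em} M. Emerton, {\em Supersingular elliptic curves, theta series and weight two modular forms}, J. Amer. Math. Soc. {\bf 15} (2002).

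\bibitem[Fl]{Fl} M. Flach, {\em A finiteness theorem for the symmetric square of an elliptic curve}, Invent. Math. {\bf 109} (1992).

\bibitem[Gr]{Gr} B. Gross, {\em Heights and the special values of $L$-series}, in Number theory (Montreal, 1985), CMS Conf. Proc. {\bf 7} (1987).

\bibitem[HV]{HV} M. Harris and A. Venkatesh, {\em Derived Hecke algebra for weight one forms}, Exp. Math. {\bf 28} (2019).

\bibitem[Hs]{Hs} M.-L. Hsieh, {\em Hida families and $p$-adic triple product $L$-functions}, Amer. J. Math. {\bf 143} (2021).

\bibitem[Ich]{Ich} A. Ichino, {\em Trilinear forms and the central values of triple product $L$-functions}, Duke Math. J. {\bf 145} (2008).

\bibitem[KLZ]{KLZ} G. Kings, D. Loeffler and S. L. Zerbes, {\em Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. {\bf 5} (2017).

\bibitem[Lec]{Lec} E. Lecouturier, {\em On triple product $L$-functions and a conjecture of Harris--Venkatesh}, arXiv:2206.05560.

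\bibitem[LZ]{LZ} D. Loeffler and S. L. Zerbes, {\em Iwasawa theory and $p$-adic $L$-functions over $\Z_p^2$-extensions}, Int. J. Number Theory {\bf 10} (2014).

\bibitem[Maz]{Maz} B. Mazur, {\em Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES {\bf 47} (1977).

\bibitem[Mey]{Mey} C. Meyer, {\em Die Berechnung der Klassenzahl Abelscher K\"orper \"uber quadratischen Zahlk\"orpern}, Akademie-Verlag, Berlin, 1957.

\bibitem[MV]{MV} P. Michel and A. Venkatesh, {\em The subconvexity problem for $\GL_2$}, Publ. Math. IH\'ES {\bf 111} (2010).

\bibitem[Nek]{Nek} J. Nekov\'a\v r, {\em The Euler system method for CM points on Shimura curves}, in $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. {\bf 320} (2007).

\bibitem[Oh]{Oh} M. Ohta, {\em On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. Reine Angew. Math. {\bf 463} (1995).

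\bibitem[Po]{Po} A. Popa, {\em Central values of Rankin $L$-series over real quadratic fields}, Compos. Math. {\bf 142} (2006).

\bibitem[Riv]{Riv} \'O. Rivero, {\em Generalized Kato classes and exceptional zero conjectures}, Indiana Univ. Math. J. {\bf 71} (2022).

\bibitem[St]{St} H. M. Stark, {\em $L$-functions at $s=1$. II. Artin $L$-functions with rational characters}, Adv. Math. {\bf 17} (1975).

\bibitem[Zh1]{Zh1} R. Zhang, {\em The Harris--Venkatesh conjecture for derived Hecke operators I: imaginary dihedral forms}, arXiv:2301.00570.

\bibitem[Zh2]{Zh2} R. Zhang, {\em The Harris--Venkatesh conjecture for derived Hecke operators II: a unified Stark conjecture}, arXiv:2305.08956.

\end{thebibliography}

\end{document}
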